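# The number of cats needed to catch a mouse on a tree, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n)$ be the least number of cats that can catch an invisible, always-moving mouse on every tree of order $n$. Gruslys and Méroueh proved that $(\frac14-o(1))\log_2 n\le g(n)\le\lceil\frac12\log_2 n\rceil$ and asked for the asymptotics of $g$. We prove that
$$g(n)=\log_9 n-\log_9\log n+O(1).$$
Equivalently, the smallest tree on which the mouse evades $k$ cats has $\Theta(k9^k)$ vertices. If the mouse may also stay still, the corresponding order is $\Theta(k3^k)$.

## 1. Introduction

An invisible mouse walks on a graph $G$. In each round, $k$ cats occupy any set of at most $k$ vertices. The mouse is caught if it is on one of them, and otherwise it must move to a neighbouring vertex. The *hunting number* $h(G)$ is the least $k$ for which some finite sequence of choices catches the mouse, whatever walk it follows. The *inspection number* $\iota(G)$ is defined in the same way, except that the mouse may stay still. Put
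$$g(n)=\max\{h(T):T\text{ is a tree of order }n\},$$
and define $g^*(n)$ in the same way using $\iota$.

### Previous results

Britnell and Wildon [6] and Haslegrave [10] characterised the graphs on which one cat wins. Abramovskaya, Fomin, Golovach and Pilipczuk [1] showed that $g(n)$ is $O(\log n)$ and $\Omega(\log n/\log\log n)$. Gruslys and Méroueh [9] proved
$$\left(\tfrac14-o(1)\right)\log_2 n\le g(n)\le\left\lceil\tfrac12\log_2 n\right\rceil,$$
and asked for $g(n)$ to be determined asymptotically. To our knowledge these are the best bounds previously stated; see the recent accounts in [3, 12].

The inspection number is at most the pathwidth plus one (see Bernshteyn and Lee [4]). With the pathwidth bound for trees [8], this gives $g^*(n)\le\log_3 n+O(1)$. Complete binary trees are treated in [2, 4]. Bonato, Mandic, Marbach and Ritchie [5] showed that the vertex-isoperimetric peak of the complete ternary tree of depth $d$ is $d-\log_3d+O(1)$.

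### New results

Let $N(k)$ be the least order of a tree $T$ with $h(T)>k$. Let $N^*(k)$ be the least order of a tree $T$ with $\iota(T)>k$.

**Theorem 1.** *For every $k\ge1$,*
$$10^{-13}\,k\,9^k<N(k)<18\,k\,9^k.$$
*Consequently $g(n)=\log_9n-\log_9\log n+O(1)$.*

In particular, $g(n)/\log_2n\to1/\log_29=0.3154\ldots$. This improves both leading constants of [9] and answers the question asked there.

**Theorem 2.** *For every $k\ge1$,*
$$10^{-13}\,k\,3^k<N^*(k)<3\,k\,3^k.$$
*Consequently $g^*(n)=\log_3n-\log_3\log n+O(1)$.*

We have not optimised the absolute constants. To deduce the formula for $g$, note that a mouse may confine itself to a subtree. So $k=g(n)$ satisfies $N(k-1)\le n<N(k)$ for large $n$, and hence $n=\Theta(k9^k)$. The deduction for $g^*$ is the same.

The mouse's side (Section 2) is short. It applies the counting method of [9] to ternary trees, using the isoperimetric estimate of [5]. The main contribution is the matching strategy for the cats (Sections 3–5). All proofs are self-contained.

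The strategy starts from an observation in [9]: one cat can guard two vertices in opposite classes of the bipartition. An edge can be guarded at either end, so guarding edges lets us balance the two classes. It also lets us postpone part of the guarding by one round. With enough edges of both parities, the cats can then clear $\Theta(k)$ vertices at once. This accounts for the factor $k$ in Theorem 1.

**Notation.** We identify subtrees with their vertex sets. The *branches* of a tree $T$ at $v$ are the components of $T-v$. For a vertex set $X$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$.

## 2. Trees on which the mouse escapes

**Lemma 3.** *Let $b\ge0$, let $a_1,\dots,a_b$ be positive integers, and let $c_1,\dots,c_b$ be integers with $|c_i|\le3$. Then $\sum_i c_i3^{-a_i}$ is at distance at least $\frac12 3^{-b}$ from $\frac12+\mathbb Z$.*

*Proof.* Assume $a_1\le\dots\le a_b$. Let $t$ be the largest index with $a_t\le t$, or $0$ if there is none. The first $t$ terms sum to a multiple of $3^{-t}$, which is at distance at least $\frac123^{-t}$ from $\frac12+\mathbb Z$. For $i>t$ we have $a_i\ge i+1$. The remaining terms therefore have total absolute value at most $\sum_{i=t+1}^b3^{-i}=\frac12(3^{-t}-3^{-b})$. ∎

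The next lemma is a form of the lower bound in [5]. We include a short proof.

**Lemma 4.** *For every integer $q\ge1$ there are a tree $S$ with $|S|<3q3^q$ and an integer $1\le m\le|S|$ such that $|\partial X|\ge q$ for every $X\subseteq S$ of size $m$.*

*Proof.* Let $d$ be the least integer with $3^d>(2q-1)3^q$. Let $S$ be the complete ternary tree with levels $1,\dots,d$ and root $o$ on level $1$. Then $|S|=(3^d-1)/2<3q3^q$. Let $m$ be the integer nearest to $3^d/4$, so that $|2m-3^d/2|=\frac12$.

Let $|X|=m$ and $b=|\partial X|$. Write $S_v$ for the subtree rooted at $v$, and $v^-$ for the parent of $v$. Telescoping along paths from the root gives
$$|X|=\mathbf 1_X(o)|S|+\sum_{v\ne o}\bigl(\mathbf 1_X(v)-\mathbf 1_X(v^-)\bigr)|S_v|.$$
Each nonzero term of the sum corresponds to an edge with exactly one end in $\partial X$. We group the terms by that end.

For $w\in\partial X$, let $a_w$ be its level and $p_w$ its number of children in $X$. Let $\pi_w=1$ if $w$ has a parent in $X$, and $\pi_w=0$ otherwise. Then
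$$2m=3^d\Bigl(\mathbf 1_X(o)+\sum_{w\in\partial X}(p_w-3\pi_w)3^{-a_w}\Bigr)-\mathbf 1_X(o)-\sum_{w\in\partial X}(p_w-\pi_w).$$
The expression in large parentheses is therefore within $(3b+\frac32)3^{-d}$ of $\frac12$. Since $|p_w-3\pi_w|\le3$, Lemma 3 gives $3^d\le(6b+3)3^b$. If $b\le q-1$, this contradicts the choice of $d$. ∎

**Proposition 5.** *For $k\ge1$ we have $N(k)<18k9^k$ and $N^*(k)<3k3^k$.*

*Proof.* Take $S$ and $m$ from Lemma 4 with $q=2k$. Note that $|S|\ge m+2k$. Form $T$ by subdividing each edge of $S$ once and attaching a new leaf to each original vertex. Then $|T|<3|S|<18k9^k$.

Fix a strategy for $k$ cats. Let $X_t$ be the set of original vertices on which the mouse can be in round $t$, having survived rounds $1,\dots,t$. We have $|X_1|\ge|S|-k\ge m$.

Suppose that $X_t$ contains a set $X$ of size $m$, and take $\partial X$ in $S$. Every vertex of $X\cup\partial X$ can be reached from $X$ by a walk of length two in $T$. For a vertex of $X$, go through its new leaf. For a vertex of $\partial X$, use a subdivided edge from $X$. These walks have distinct middle vertices and distinct final vertices. So the cats intercept at most $2k$ of them in rounds $t+1$ and $t+2$, and $|X_{t+2}|\ge m$. By induction $X_t\neq\emptyset$ for all odd $t$, and $h(T)>k$.

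If the mouse may stay still, take $q=k$ and play on $S$ itself. Any $m$ possible positions give at least $m+k$ possible positions after a move, and at least $m$ of these survive the next round. Thus $\iota(S)>k$. ∎

## 3. Sweeps

From now on, trees come with a bipartition $V_1,V_2$, which their subtrees inherit.

For an integer $e\ge0$, call an edge set $E$ *$e$-flexible* if the following holds. For all nonnegative integers $a_1,a_2$ with $a_1+a_2=e$, the set $E$ has a vertex cover with at most $a_1$ vertices in $V_1$ and at most $a_2$ in $V_2$.

The empty set is $0$-flexible, and subsets of an $e$-flexible set are $e$-flexible. We also use the following fact.

> **(F)** Suppose that $E$ is $e$-flexible and that every vertex cover of $E$ covers all but at most one edge of $E'$. Then $E\cup E'$ is $(e+1)$-flexible.

Indeed, given $a_1+a_2=e+1$, choose $i$ with $a_i\ge1$. Cover $E$ with $a_i$ reduced by one. If an edge of $E'$ is still uncovered, add its end in $V_i$.

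For $C\subseteq D\subseteq V(T)$, let $E_i(D,C)$ be the set of edges between $(D\setminus C)\cap V_i$ and $V(T)\setminus D$. A triple $(c,e_1,e_2)$ of nonnegative integers is a *certificate* for $D$ if there is a set $C\subseteq D$, called its *witness*, such that $|C|\le c$ and $E_i(D,C)$ is $e_i$-flexible for $i=1,2$.

A *budget* is a quadruple of integers $x=(r,s,j_1,j_2)$. Consider a step from a set $D^+$ to a subset $D$, and put $z=|D^+\setminus D|$. The step is *$x$-legal* if $D$ has a certificate satisfying
$$
\begin{aligned}
2(c+z)&\le r+j_1+j_2,\\
c+e_1+e_2&\le s,\\
c+e_i+z&\le s+j_i\qquad(i=1,2).
\end{aligned}\tag{1}
$$
An *$x$-sweep* of $T$ is a chain $V(T)=D_0\supseteq D_1\supseteq\dots\supseteq D_m=\emptyset$ of $x$-legal steps. The certificates of different steps need not be related. A tree is *$x$-easy* if it has an $x$-sweep, and *$x$-hard* otherwise.

**Lemma 6.** *Let $k\ge1$.*

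1. *If $T$ is $(2k-2,2k-1,1,1)$-easy, then $h(T)\le k$.*
2. *If $T$ is $(k-1,k-1,1,1)$-easy, then $\iota(T)\le k$.*

*Proof.* Let $A$ denote the set of possible positions of the mouse just before a round. For each step $D^+\supseteq D$ of the sweep, we show that the cats can pass from $A\subseteq D^+$ to $A\subseteq D$ in finitely many rounds. Fix a certificate satisfying (1), with witness $C$, and write $E_i=E_i(D,C)$. Call $y=|A\setminus D|$ the *debt*. Initially $y\le z$, and we must reach $y=0$.

*Part 1.* We may assume that $A$ lies in one known class. Indeed, the cats can first deal with a mouse that started in $V_1$, and then with one that started in $V_2$, whose current class is again known.

Put $k_i=k-|C\cap V_i|$. From (1),
$$z\le k_i,\qquad z+e_i\le k_1+k_2,\qquad e_1+e_2<k_1+k_2.$$
While the debt is positive, we maintain the following invariant, where $V_i$ is the class containing $A$:
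$$y\le k_i,\qquad y+e_i\le k_1+k_2.\tag{2}$$
It holds initially.

Let $a=\min(e_i,k_i-y)$. Choose a cover $Y$ of $E_i$ with at most $a$ vertices in $V_i$ and at most $e_i-a$ in $V_{3-i}$. The cats occupy
$$(A\setminus D)\cup\bigl((C\cup Y)\cap V_i\bigr),$$
which has at most $y+(k-k_i)+a\le k$ vertices. A surviving mouse is in $D\setminus(C\cup Y)$. If it now leaves $D$, it lands in $Y\cap V_{3-i}$. The new debt therefore satisfies
$$y'\le e_i-a=\max(0,\ y+e_i-k_i).$$
By (2), $y'\le k_{3-i}$ and $y'\le e_i$. The latter gives $y'+e_{3-i}\le k_1+k_2$, so the invariant is preserved.

As long as the debt stays positive, it falls by at least $k_1+k_2-e_1-e_2\ge1$ every two rounds. Hence it reaches zero.

*Part 2.* Put $e=e_1+e_2$. Now (1) gives $c+z\le k$ and $c+e\le k-1$. When the debt is $y\le z$, put $a=\min(e,k-c-y)$ and write $a=a_1+a_2$ with $0\le a_i\le e_i$.

By flexibility, $E_i$ is covered by at most $a_i$ vertices in $D$ and at most $e_i-a_i$ vertices outside $D$. The cats occupy $A\setminus D$, the set $C$, and the vertices of these two covers that lie in $D$. This uses at most $k$ cats. The new debt is at most $e-a\le\max(0,y-1)$. ∎

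## 4. Combining sweeps

Define four commuting operations on budgets $x=(r,s,j_1,j_2)$:
$$
\begin{aligned}
\alpha x&=(r-2,\,s-1,\,j_1,\,j_2),&\qquad \tau_1x&=(r-1,\,s-1,\,j_1,\,j_2+1),\\
\beta x&=(r,\,s-1,\,j_1,\,j_2),& \tau_2x&=(r-1,\,s-1,\,j_1+1,\,j_2).
\end{aligned}
$$

Let $(L,S,R)$ be a partition of $V(T)$ in which $S$ is a subtree; $L$ and $R$ may be empty. Think of $L$ as already swept and $R$ as still to be swept. An edge is *external* if its ends lie in different parts. We use three kinds of edge sets, called *gadgets*.

- A **post**, of cost $\alpha$, consists of all edges at one vertex of $R$.
- A **hinge**, of cost $\beta$, is either a set of at most one edge, or the two edges of a path $\ell v\rho$ with $\ell\in L$ and $\rho\in R$. The vertex $v$ may lie in any part.
- A **gate of type $i$**, of cost $\tau_i$, is either a single edge $\ell\rho$, or the two end edges of a path $\ell uv\rho$ with $u,v\in S$. In both cases $\ell\in L$ and $\rho\in R\cap V_i$.

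**Lemma 7.** *Suppose that every external edge belongs to a gadget in a given list. Let $y$ be obtained from $x$ by applying the costs of all gadgets in the list. If $S$ is $y$-easy, then there is a chain of $x$-legal steps in $T$ from $S\cup R$ to $R$.*

*Proof.* Add $R$ to every set of a $y$-sweep of $S$. This does not change the step sizes $z$.

Consider a step of the sweep of $S$ ending at $D'$, with certificate $(c,e_1,e_2)$ and witness $C$. Put $D=D'\cup R$. Start with the sets $E_i=E_i(D',C)$, computed in $S$. Process the hinges and gates one at a time. For each, add to $E_i$ those of its edges that lie in $E_i(D,C)$, computed in $T$.

A hinge adds at most one edge in total, since $\ell\notin D$ and $\rho\in D$. By (F), it suffices to increase one of $e_1,e_2$ by one.

A gate of type $i$ adds edges only to $E_i$. Indeed, if one of its edges leaves $D$, then its end in $D$ is $\rho$ or $u$, and both lie in $V_i$. If the gate adds two edges, then $u\in D'\setminus C$ and $v\in S\setminus D'$. In that case $uv$ already belongs to $E_i$, so every cover of $E_i$ covers one of the two new edges. In all cases, by (F), it suffices to increase $e_i$ by one.

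Finally, add the vertex of each post to $C$. For this larger witness, $E_i(D,C)$ is contained in the set $E_i$ we have built.

We obtain a certificate for $D$ in which each post has increased $c$ by one, each hinge has increased one of $e_1,e_2$ by one, and each gate of type $i$ has increased $e_i$ by one. The operations $\alpha$, $\beta$ and $\tau_i$ respectively allow for these increases in every inequality of (1). ∎

We apply Lemma 7 to ordered partitions of $T$ into subtrees. For each part $S$, we take $L$ to be the union of the earlier parts and $R$ the union of the later ones. If the lemma applies to every part, the resulting chains concatenate to an $x$-sweep of $T$.

The *pieces* of a path $P$ in $T$ are the components of $T-E(P)$. Each contains exactly one vertex of $P$, so a direction of $P$ orders them. In this order, **the external edges for each piece form a hinge**.

The next lemma combines two classical ideas. One is the three-branch criterion for searching trees [8, 11]. The other is the deletion of two branches at a vertex, used for the cutwidth of trees [7].

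**Lemma 8.** *Let $x=(r,s,j_1,j_2)$ with $r\ge2$ and $s,j_1,j_2\ge1$. Every $x$-hard tree $T$ has a vertex $v$ such that*

1. *at least three branches at $v$ are $\alpha x$-hard, and*
2. *deleting any set of at most two branches at $v$ leaves a $\beta x$-hard tree.*

We call such a vertex an *$x$-hub*.

*Proof.* Suppose there is no such vertex. Then at each vertex $v$ we can delete at most two branches so that the remaining tree $T_v$ has one of two properties: either $T_v$ is $\beta x$-easy, or all components of $T_v-v$ are $\alpha x$-easy.

Draw an arc from each $v$ to its neighbours in the deleted branches. Take a strongly connected component of this digraph with no outgoing arc. Since $T$ is a tree, every arc in this component is accompanied by its reverse. Outdegrees are at most two, so the component is a path $P$, possibly a single vertex. Each $v\in P$ points exactly to its neighbours on $P$. Thus the pieces of $P$ are the trees $T_v$ with $v\in P$.

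Sweep these pieces in order. If $T_v$ is $\beta x$-easy, use Lemma 7 with a hinge. Otherwise, sweep the components of $T_v-v$ one after another, using Lemma 7 with a post at $v$, and then remove $v$ in a single step. After that step at most one edge leaves the remaining set. So the step has $z=1$ and certificate $(0,1,0)$ or $(0,0,1)$, and it is $x$-legal. We have constructed an $x$-sweep of $T$, a contradiction. ∎

## 5. Small trees have sweeps

Call a budget $x=(r,s,j_1,j_2)$ *admissible* if $r,s\ge0$, $j_1,j_2\ge1$ and $|j_1-j_2|\le1$. Define
$$\Phi(x)=\bigl(3^{-r/20}+3^{-s/20}\bigr)^{-20},\qquad W(x)=j_1+j_2+\frac{\min(r,s)}{4000}.$$
Then
$$2^{-20}\,3^{\min(r,s)}\le\Phi(x)\le3^{\min(r,s)}.\tag{3}$$

**Theorem 9.** *If $x$ is admissible, then every tree of order at most $\Phi(x)W(x)/108$ is $x$-easy.*

We first record the properties of $\Phi$ that the proof uses.

**Lemma 10.** *For every budget $y$,*
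$$\Phi(\beta y)\ge\tfrac13\Phi(y),\qquad\Phi(\tau_iy)=\tfrac13\Phi(y),\qquad\Phi(\alpha\beta y)=\tfrac19\Phi(y),\tag{4}$$
$$3\Phi(\alpha y)+\Phi(\beta^2y)\ge\tfrac{8.05}{9}\,\Phi(y),\tag{5}$$
$$3\Phi(\alpha^2y)+\Phi(\beta^2y)\ge\tfrac{3.3}{9}\,\Phi(y).\tag{6}$$

*Proof.* Let $r,s$ be the first two coordinates of $y$. Write $\Phi(y)=3^s\varphi(d)$, where $d=s-r$ and $\varphi(d)=(1+3^{d/20})^{-20}$. The operations $\alpha,\beta,\tau_i$ each decrease $s$ by one, and they change $d$ by $+1,-1,0$ respectively. Since $\varphi$ is decreasing, (4) follows.

Differentiating twice gives $(\ln\varphi)''\ge-\kappa$, where $\kappa=(\ln3)^2/80<0.0151$. Hence
$$\ln\varphi(d+t)\ge\ln\varphi(d)+t(\ln\varphi)'(d)-\kappa t^2/2$$
for all real $t$. Together with the AM–GM inequality, this gives
$$9\varphi(d+1)+\varphi(d-2)\ge3\Bigl(\tfrac{81}4\varphi(d+1)^2\varphi(d-2)\Bigr)^{1/3}\ge3\bigl(\tfrac{81}4\bigr)^{1/3}e^{-\kappa}\varphi(d)\ge8.05\,\varphi(d).$$
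In the last step we used $3(81/4)^{1/3}>8.175$ and $e^{-\kappa}>0.9849$. Similarly,
$$3\varphi(d+2)+\varphi(d-2)\ge2\sqrt3\,e^{-2\kappa}\varphi(d)\ge3.3\,\varphi(d).$$
Multiplying these two inequalities by $3^s/9$ gives (5) and (6). ∎

### Proof of Theorem 9

We use induction on $s$. Let $|T|\le\Phi(x)W(x)/108$.

Suppose first that $\min(r,s)\le3$, and put $j=\min(j_1,j_2)$. Then $\Phi(x)\le27$ and $W(x)\le4j$, so $|T|\le j$. The single step from $V(T)$ to $\emptyset$ is $x$-legal, with certificate $(0,0,0)$.

Now let $r,s\ge4$, and suppose for a contradiction that $T$ is $x$-hard. We show that $T$ must split almost exactly into thirds on three successive scales. We then use this structure to find a gate, which increases $W$ by enough to sweep $T$.

**Normalisation.** Put
$$W_0=W(x)-\frac1{1000}\ge2,\qquad\varepsilon=\frac1{1000W_0}\le\frac1{2000}.$$
For a vertex set $U$ and a budget $y$, define
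$$\|U\|=\frac{108\,|U|}{\Phi(x)W_0},\qquad\lambda(y)=\frac{\Phi(y)}{\Phi(x)}.$$
We call $\|U\|$ the *weight* of $U$. Thus $\|T\|\le1+\varepsilon$.

Fix $t\in\{1,2\}$ such that $\tau_tx$ is admissible. The budgets to which we apply the induction hypothesis are

- $\alpha^a\beta^bx$, where $a,b\ge0$, $a\le2$ and $1\le a+b\le4$;
- $\tau_tx$, $\beta\tau_tx$ and $\tau_1\tau_2x$.

All are admissible and have smaller second coordinate than $x$. Their first two coordinates are at most $4$ below those of $x$. A budget $y$ of the first kind therefore has $W(y)\ge W_0$, and by induction
$$\text{every $y$-hard tree has weight greater than }\lambda(y).\tag{7}$$
A budget $y$ of the second kind has $W(y)\ge W_0+1=(1+1000\varepsilon)W_0$. For these budgets, every $y$-hard tree has weight greater than $(1+1000\varepsilon)\lambda(y)$. By (4), we obtain the following.

- **(E1)** For $i=1,2$, every tree of weight at most $3^{-i}$ is $\beta^ix$-easy.
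- **(E2)** Every tree of weight at most $\frac19+\varepsilon$ is both $\beta\tau_tx$-easy and $\tau_1\tau_2x$-easy.
- **(E3)** Every tree of weight at most $\frac13+2\varepsilon$ is $\tau_tx$-easy.

For $i\in\{0,1,2\}$, call a subtree $U$ *$i$-tight* if it is $\beta^ix$-hard and $\|U\|\le3^{-i}+\varepsilon$. For each $i$-tight tree, fix a $\beta^ix$-hub and call it *the hub*. The tree $T$ is $0$-tight.

**Claim A.** *An $i$-tight tree $U$ has three branches of weight greater than $3^{-i-1}$ at its hub.*

*Proof.* Put $y=\beta^ix$ and $\mu=\lambda(y)$. By (4), $\mu\ge3^{-i}$. Since $9\varepsilon<0.005$, we have
$$\|U\|<1.005\,\mu.\tag{8}$$
By (4) and (7), every $\alpha\beta y$-hard tree has weight greater than $\mu/9$.

Let $v$ be the hub of $U$. Delete the two largest branches at $v$, leaving a $\beta y$-hard tree $U'$. At least one $\alpha y$-hard branch $B$ at $v$ remains. Both deleted branches are at least as large as $B$, so
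$$\|U\|\ge2\|B\|+\|U'\|.\tag{9}$$
It suffices to prove that $\|B\|>\mu/3$.

Let $u$ be a $\beta y$-hub of $U'$. Suppose that $u\notin B$. Then $B$ lies in one branch of $U'$ at $u$. Delete that branch and a different, $\alpha\beta y$-hard branch at $u$. What remains is $\beta^2y$-hard. Hence $\|U'\|>\|B\|+\mu/9+\lambda(\beta^2y)$. By (9), (7) and (5),
$$\|U\|>3\lambda(\alpha y)+\lambda(\beta^2y)+\frac\mu9\ge\frac{9.05}9\,\mu,$$
contrary to (8). Thus $u\in B$.

At least two $\alpha\beta y$-hard branches $C_1,C_2$ of $U'$ at $u$ avoid $v$. They are therefore also branches of $B$ at $u$. Each has weight greater than $\mu/9$. Since $u$ is a hub of $U'$,
$$\|U'\|>\|C_1\|+\|C_2\|+\lambda(\beta^2y).\tag{10}$$

Let $w$ be an $\alpha y$-hub of $B$. Suppose that $w\in C_1$. The connected set $B\setminus C_1$ lies in one branch of $B$ at $w$. Delete that branch and a different, $\alpha^2y$-hard branch at $w$. What remains is $\alpha\beta y$-hard. This remainder and the second deleted branch are disjoint subsets of $C_1$, so
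$$\|C_1\|>\lambda(\alpha^2y)+\mu/9.$$
Using $\|B\|\ge\|C_1\|+\|C_2\|$ together with (9), (10) and (6), we get
$$\|U\|>3\bigl(\|C_1\|+\|C_2\|\bigr)+\lambda(\beta^2y)>\frac{6\mu}9+3\lambda(\alpha^2y)+\lambda(\beta^2y)\ge\frac{9.3}9\,\mu.$$
This again contradicts (8). Thus $w\notin C_1$, and likewise $w\notin C_2$.

Each of $C_1,C_2$ therefore lies in a branch of $B$ at $w$. Deleting these one or two branches leaves an $\alpha\beta y$-hard tree. Hence $\|B\|>\|C_1\|+\|C_2\|+\mu/9>\mu/3$. ∎

Call these three branches *large*. The rest of $U$, including its hub, has weight less than $\varepsilon$. So each large branch has weight less than $3^{-i-1}+\varepsilon$. If $i\le1$, then deleting any two large branches leaves an $(i+1)$-tight tree, by the second property of a hub.

**Claim B.** *Let $i\le1$, let $U$ be $i$-tight with hub $v$, and let $B$ be a large branch. Let $U'$ be obtained from $U$ by deleting the other two large branches, and let $u$ be the hub of $U'$. Then $u\in B$. Moreover, there is a path that starts at $v$ and passes through $u$, all of whose pieces inside $B$ have weight less than $3^{-i-1}$.*

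We call this path the *arm* of $B$.

*Proof.* We have $\|U'\setminus B\|<\varepsilon<3^{-i-2}$, so all three large branches of $U'$ meet $B$. Since $B$ is connected, $u\in B$.

Choose a large branch $C$ of $U'$ that avoids $v$. Then $C\subseteq B$. Take the path from $v$ through $u$ to the neighbour of $u$ in $C$. Its last piece is $C$, of weight less than $3^{-i-2}+\varepsilon$. Its other pieces inside $B$ lie in $U'\setminus C$, which has weight less than $2\cdot3^{-i-2}+\varepsilon$. Both bounds are below $3^{-i-1}$. ∎

**Constructing the sweep.** Let $v$ be the hub of $T$, with large branches $B_1,B_2,B_3$. Let $p_a$ be the neighbour of $v$ in $B_a$. The tree $U=T\setminus(B_1\cup B_3)$ is $1$-tight. Let $u\in B_2$ be its hub and $C_1,C_2,C_3$ its large branches. Let $q_a$ be the neighbour of $u$ in $C_a$. If $v$ lies in a large branch of $U$, label that branch $C_1$.

There are three cases. The first two use the same ordered partition, which we describe now.

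Let $P$ be the union of the arms of $B_1$ and $B_3$, directed from $B_1$ to $B_3$. Its piece at $v$ is $U$. Let $P'$ be the union of the arms of $C_1$ and $C_3$ in $U$, with a direction to be chosen. Order the pieces of $P$ along $P$, and replace $U$ by the ordered pieces of $P'$ in $U$.

Lemma 7 applies to all but one of the parts, for either direction of $P'$:

- For a part inside $B_1\cup B_3$, the external edges form a hinge. The part is $\beta x$-easy by Claim B and (E1).
- For a part inside $C_1\cup C_3$, the external edges lie in two hinges, namely $p_1vp_3$ and a hinge on $P'$. The part is $\beta^2x$-easy by Claim B and (E1).

The remaining part is $S=U\setminus(C_1\cup C_3)$, and $\|S\|<\frac19+\varepsilon$. The external edges for $S$ are among $p_1v$, $vp_3$, $q_1u$ and $uq_3$.

*Case 1: $v\in C_1$.* The path $q_1uq_3$ is a hinge. If $C_1$ precedes $S$, the only other external edge is $vp_3$, with $v\in L$ and $p_3\in R$. If $C_1$ follows $S$, the only other external edge is $p_1v$, with $p_1\in L$ and $v\in R$. The vertices $p_3$ and $v$ lie in opposite classes. So we can direct $P'$ to make this other edge a gate of type $t$. By (E2), $S$ is $\beta\tau_tx$-easy, and Lemma 7 applies.

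*Case 2: $v$ lies in no large branch of $U$, and $v$ is adjacent to $u$.* Now $u,v\in S$. Direct $P'$ from $C_1$ to $C_3$. The four external edges are the end edges of the two paths
$$p_1\,v\,u\,q_3\qquad\text{and}\qquad q_1\,u\,v\,p_3.$$
These form two gates. Their types differ, since $q_3$ and $p_3$ lie in opposite classes. By (E2), $S$ is $\tau_1\tau_2x$-easy, and Lemma 7 applies.

*Case 3: $v$ lies in no large branch of $U$, and $v$ is not adjacent to $u$.* Here we use a different partition. Let $P''$ be the union of the arms of $B_2$ and $B_3$. The arm of $B_2$ passes through $u\ne p_2$, so $P''$ contains a subpath $p'\,p_2\,v\,p_3$.

Let $H$ be the piece of $P''$ at $p_2$. The set $H\cup\{v\}$ is connected, lies in $U$ and avoids $u$. It is therefore contained in the branch of $U$ at $u$ that contains $v$. This branch is not large, so $\|H\|<\varepsilon$. The piece at $v$ is $T\setminus(B_2\cup B_3)$, which has weight less than $\frac13+\varepsilon$. Merge these two consecutive pieces into one subtree $S'$. Then $\|S'\|<\frac13+2\varepsilon$.

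The external edges for $S'$ are the end edges of $p'p_2vp_3$, and they form a gate. Since $p'$ and $p_3$ lie in opposite classes, we can direct $P''$ so that this gate has type $t$. By (E3), $S'$ is $\tau_tx$-easy. Every other piece is $\beta x$-easy by Claim B and (E1), and its external edges form a hinge. So Lemma 7 applies to every part.

In all three cases $T$ has an $x$-sweep. This contradiction proves Theorem 9. ∎

## 6. Proofs of Theorems 1 and 2

The upper bounds on $N(k)$ and $N^*(k)$ are Proposition 5.

For the lower bound on $N(k)$, take the admissible budget $x=(2k-2,2k-1,1,1)$. By (3), $\Phi(x)\ge2^{-20}9^{k-1}$. Also $W(x)\ge k/2000$. Hence
$$\frac{\Phi(x)W(x)}{108}\ge\frac{k9^k}{108\cdot9\cdot2000\cdot2^{20}}>10^{-13}k9^k.$$
By Theorem 9 and Lemma 6, every tree $T$ of order at most $10^{-13}k9^k$ has $h(T)\le k$.

For $N^*(k)$, take $x=(k-1,k-1,1,1)$. Then $\Phi(x)\ge2^{-20}3^{k-1}$ and $W(x)\ge k/4000$, so $\Phi(x)W(x)/108>10^{-13}k3^k$. By Theorem 9 and Lemma 6, every tree $T$ of order at most $10^{-13}k3^k$ has $\iota(T)\le k$. ∎

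## References

1. T. V. Abramovskaya, F. V. Fomin, P. A. Golovach and M. Pilipczuk, *How to hunt an invisible rabbit on a graph*, European J. Combin. 52 (2016); arXiv:1502.05614.
2. J. Althoetmar, J. Schade and T. Schürenberg, *Complexity of firefighting on graphs*, arXiv:2505.11082.
3. W. Ben-Ameur and A. Maddaloni, *PSPACE-completeness of the Hunters and Rabbit game*, arXiv:2610.18537.
4. A. Bernshteyn and E. Lee, *Searching for an intruder on graphs and their subdivisions*, arXiv:2104.01739.
5. A. Bonato, L. Mandic, T. G. Marbach and M. Ritchie, *The isoperimetric peak of complete trees*, arXiv:2406.12989.
6. J. R. Britnell and M. Wildon, *Finding a princess in a palace: a pursuit-evasion problem*, Electron. J. Combin. 20 (2013).
7. M.-J. Chung, F. Makedon, I. H. Sudborough and J. Turner, *Polynomial time algorithms for the min cut problem on degree restricted trees*, SIAM J. Comput. 14 (1985).
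8. J. A. Ellis, I. H. Sudborough and J. S. Turner, *The vertex separation and search number of a graph*, Inform. and Comput. 113 (1994).
9. V. Gruslys and A. Méroueh, *Catching a mouse on a tree*, arXiv:1502.06591.
10. J. Haslegrave, *An evasion game on a graph*, Discrete Math. 314 (2014); arXiv:1701.06012.
11. T. D. Parsons, *Pursuit-evasion in a graph*, in Theory and Applications of Graphs, Lecture Notes in Math. 642, Springer, 1978.
12. T. Schürenberg and M. J. Stahlberg, *Blindfolded pursuit with delays of your choice*, arXiv:2608.27347.
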